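\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\allowdisplaybreaks

\title{An exact criterion for replica-symmetry\\ in Gibbs measures with multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
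We consider Gibbs measures whose Hamiltonian is the multilinear form attached to a graph $H$ on $v$ vertices and a sequence of matrices with a positive regular limit. Bhattacharya, Deb and Mukherjee proved replica-symmetry for positive coupling, if $v$ is even or the base measure is stochastically non-negative. We replace these hypotheses by one condition, which applies to both signs of the coupling: an explicit symmetric function of $v$ real variables attains its maximum on the diagonal. The condition implies replica-symmetry for all positive regular kernels, whatever $H$ is. We also determine the connected graphs for which the converse holds for all base measures and couplings. They are exactly those that have no cut involution and are not a tree-like gluing of copies of one graph. For these graphs the same condition is equivalent to the universal weak law for contrasts. In many cases it reduces to a problem in one variable, and for Ising spins in a non-zero field it gives a single symmetry-breaking threshold.
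\end{abstract}

\noindent\textit{MSC2020 subject classifications.} Primary 82B20; secondary 05C60, 05C80.

\section{Introduction}

Let $H$ be a graph on $[v]=\{1,\dots,v\}$ with non-empty edge set $E(H)$ and maximum degree $\Delta$. Let $\mu$ be a non-degenerate probability measure on $\R$ such that, for some $p\in[v,\infty]$,
\begin{equation}\label{eq:tail}
\int e^{\lambda|x|^p}\,d\mu(x)<\infty\quad\text{for all }\lambda>0 .
\end{equation}
Here $p=\infty$ means compact support. Given $\theta\in\R$ and a symmetric $n\times n$ matrix $Q_n$ with zero diagonal, let $\mathfrak R_{n,\theta}$ be the probability measure with
\begin{equation}\label{eq:gibbs}
\frac{d\mathfrak R_{n,\theta}}{d\mu^{\otimes n}}(\mathbf x)=\exp\bigg(\frac{\theta}{n^{v-1}}\sum_{i_1,\dots,i_v\text{ distinct}}\ \prod_{a=1}^v x_{i_a}\prod_{ab\in E(H)}Q_n(i_a,i_b)-nZ_n(\theta)\bigg).
\end{equation}
This family contains Ising models ($H=K_2$) and the $v$-spin Curie--Weiss model.

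When $Q_n$ converges to a kernel $W$, the free energy $Z_n(\theta)$ converges to the value of a variational problem over functions on $[0,1]$ \cite{BDM,BDMldp}. The model is called \emph{replica-symmetric} if all maximizers are constant. Bhattacharya, Deb and Mukherjee \cite[Theorem 1.2]{BDM} proved this for positive regular $W$ and $\theta>0$, provided that $v$ is even or $\mu$ is stochastically non-negative. Their examples show that these hypotheses cannot simply be deleted, but do not locate the boundary of the replica-symmetric region.

\medskip
\noindent\textbf{Our Contributions:}

(a) We give a condition on $(v,\mu,\theta)$ that implies replica-symmetry for all positive regular $W$, and we classify the connected graphs $H$ for which it is also necessary (Theorem~\ref{thm:main}).

(b) We reduce the condition to a problem in one variable for a wide range of $(\mu,\theta)$ (Theorem~\ref{thm:onedim}).

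(c) Under the hypotheses of \cite{BDM} on $(v,\mu,\theta)$, we replace strict positivity of $W$ by a necessary and sufficient condition (Theorem~\ref{thm:zeros}).

(d) We deduce an exact condition for the universal weak law (Corollary~\ref{cor:weak}), and work out two families of base measures (Section~\ref{sec:ex}).

\subsection{Main results}\label{sec:main}

\begin{defn}[Rate function]
Put $\alpha(\lambda):=\log\int e^{\lambda x}d\mu(x)$, $\cN:=\alpha'(\R)$, $m:=\alpha'(0)$ and
\[
I(t):=\sup_{\lambda\in\R}\{\lambda t-\alpha(\lambda)\}.
\]
The measure $\mu$ is \emph{stochastically non-negative} if $I(t)\le I(-t)$ for all $t>0$.
\end{defn}

The function $I$ is denoted by $\gamma\circ\beta$ in \cite{BDM}. It is lower semicontinuous, strictly convex where finite, and infinite outside the closure of the open interval $\cN$. On $\cN$ it is smooth, with $I'=(\alpha')^{-1}$, and $I(t)$ is the relative entropy of the exponential tilt of $\mu$ with mean $t$. Hence the entropy inequality, Jensen's inequality and \eqref{eq:tail} give $I(t)/|t|^v\to\infty$ as $|t|\to\infty$.

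Let $W_{Q_n}(x,y):=Q_n(\lceil nx\rceil,\lceil ny\rceil)$. Suppose that for a symmetric integrable $W:[0,1]^2\to\R$,
\begin{equation}\label{eq:conv}
\sup_{S,S'\subseteq[0,1]}\Big|\int_{S\times S'}(W_{Q_n}-W)\Big|\to0,\qquad \limsup_{n\to\infty}\|W_{Q_n}\|_{q\Delta}<\infty,
\end{equation}
where $q>1$ and $\frac1p+\frac1q\le1$. By \cite[Proposition 1.1]{BDM}, $Z_n(\theta)$ then converges to
\begin{equation}\label{eq:var}
Z_W(\theta):=\sup_{f:\ \int I(f)<\infty}\bigg\{\theta\int_{[0,1]^v}\prod_{ab\in E(H)}W(u_a,u_b)\prod_{a=1}^vf(u_a)\,d\mathbf u-\int_0^1I(f(u))\,du\bigg\},
\end{equation}
and the supremum is attained. We identify functions that agree almost everywhere.

\begin{defn}[Regular kernels]\label{def:reg}
A symmetric integrable $W\ge0$ is \emph{regular} if $\prod_{ab\in E(H)}W(u_a,u_b)$ is a probability density on $[0,1]^v$ and the average of its $v$ marginals is uniform. We write $(U_1,\dots,U_v)$ for a random vector with this density. The kernel is \emph{positive} if $W>0$ almost everywhere.
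\end{defn}

In the notation of \cite{BDM}, regularity says that $\mathcal T[\mathrm{Sym}[W]]\equiv1$. Any other positive constant value, and an overall sign of $W$, can be absorbed into $\theta$. If $\theta\ne0$ and $\mathcal T[\mathrm{Sym}[W]]$ is not constant, then no non-zero constant is a maximizer \cite[Theorem 1.2(ii)]{BDM}. We therefore work with regular kernels.

\subsubsection{Replica-symmetry}

\begin{defn}
For $\mathbf t\in\R^v$ let
\[
\Phi(\mathbf t):=\theta\,t_1\cdots t_v-\frac1v\sum_{a=1}^vI(t_a),\qquad
\Lambda(\theta):=\max_{\mathbf t\in\R^v}\Phi(\mathbf t),\qquad
\Lambda_0(\theta):=\max_{t\in\R}\{\theta t^v-I(t)\}.
\]
The two maxima are attained on compact sets, which we call $\cM_\theta\subset\R^v$ and $\cA_\theta\subset\R$.
\end{defn}

Clearly $\Lambda(\theta)\ge\Lambda_0(\theta)$. Our criterion is that equality holds. Whether it is necessary depends on the following property of $H$.

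\begin{defn}[Foldable graphs]\label{def:fold}
A connected graph $H$ is \emph{foldable} if at least one of the following holds.

(a) $H$ has a \emph{cut involution}. This is an automorphism of order two that exchanges two disjoint vertex sets $L$ and $R$, with no edge between them, and fixes all other vertices.

(b) $H$ is a \emph{tree of copies}. This means that $H$ is the union of connected subgraphs $F_1,\dots,F_k$ with $k\ge2$, that each $F_j$ with $j\ge2$ has exactly one vertex $c_j$ in common with $F_1\cup\dots\cup F_{j-1}$, and that some homomorphism $H\to F_1$ maps every $F_j$ isomorphically onto $F_1$.
\end{defn}

Even cycles and trees with at least three vertices are foldable. Complete graphs and odd cycles are not. Nor is any $2$-connected graph without an automorphism of order two, so almost all graphs are not foldable.

\begin{thm}[Replica-symmetry]\label{thm:main}
The following statements hold.

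(i) Let $H$, $\mu$ and $\theta\in\R$ be arbitrary. If $\Lambda(\theta)=\Lambda_0(\theta)$, then for every positive regular $W$ the maximizers in \eqref{eq:var} are exactly the constants in $\cA_\theta$.

(ii) Let $H$ be connected and not foldable. Then for all $\mu$ and $\theta\in\R$,
\[
\sup\{Z_W(\theta):\ W\text{ positive and regular}\}=\Lambda(\theta).
\]
If $\Lambda(\theta)>\Lambda_0(\theta)$, there is a positive regular step function $W$ for which no maximizer is constant. Thus replica-symmetry holds for all positive regular $W$ if and only if $\Lambda(\theta)=\Lambda_0(\theta)$.

(iii) Let $H$ be connected and foldable. Then there are a finitely supported $\mu$ and a $\theta\in\R$ such that $\Lambda(\theta)>\Lambda_0(\theta)$, and yet for every positive regular $W$ the maximizer is unique and constant.
\end{thm}

\begin{remark}\label{rem:amgm}
Suppose that $\theta\ge0$, and that $v$ is even or $\mu$ is stochastically non-negative. Then $\Lambda_0(\theta)=\max_t\{\theta|t|^v-I(t)\}$, and the AM--GM inequality gives
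\begin{equation}\label{eq:amgm}
\Phi(\mathbf t)\le\frac1v\sum_{a=1}^v\big(\theta|t_a|^v-I(t_a)\big)\le\Lambda_0(\theta).
\end{equation}
So part (i) contains \cite[Theorem 1.2(iii)]{BDM} for $\theta>0$ and $W>0$. Part (ii) with $H=K_v$ shows that no weaker hypothesis on $(v,\mu,\theta)$ can give the conclusion of part (i).
\end{remark}

The next result reduces the criterion to a comparison of two maxima in one variable.

\begin{thm}\label{thm:onedim}
Suppose that $\theta m^v\ge0$, or that $t\mapsto tI'(t)$ is strictly convex on the part of $\cN$ between $0$ and $m$. Then
\begin{equation}\label{eq:onedim}
\Lambda(\theta)=\frac1v\max_{s\in\cN}\big\{\alpha(v\theta s^{v-1})-(v-1)I(s)\big\}.
\end{equation}
\end{thm}

Some hypothesis is needed here when $v\ge3$. In the example constructed for Theorem~\ref{thm:main}(iii), every point of $\cM_\theta$ has $v$ distinct coordinates, and \eqref{eq:onedim} fails.

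We now allow $W$ to vanish. For a measurable $S\subseteq[0,1]$, let $|S|$ be its Lebesgue measure and let $N_S:=\#\{a:U_a\in S\}$.

\begin{thm}\label{thm:zeros}
Let $H$ be arbitrary, $W\ge0$ regular and $\theta>0$. Suppose that $v$ is even or $\mu$ is stochastically non-negative. Then \eqref{eq:var} has a non-constant maximizer if and only if at least one of the following holds.

(a) $\cA_\theta$ has more than one element, and $N_S\in\{0,v\}$ a.s.\ for some $S$ with $0<|S|<1$.

(b) $I(-t)=I(t)$ for some non-zero $t\in\cA_\theta$, and $N_S$ is a.s.\ even for some $S$ with $0<|S|<1$.
\end{thm}

\subsubsection{Weak laws}

We say that the \emph{universal weak law} holds for $(H,\mu,\theta)$ if
\[
\frac1n\sum_{i=1}^nc_{n,i}X_i\overset{P}{\longrightarrow}0\qquad\text{under }\mathbf X\sim\mathfrak R_{n,\theta}
\]
for every bounded array with $\sum_ic_{n,i}=o(n)$, and every sequence $Q_n$ that satisfies \eqref{eq:conv} with $\frac1p+\frac1q<1$ and a positive regular $W$. Such a law was obtained in \cite[Theorem 1.7]{BDM} for even $v$ or stochastically non-negative $\mu$.

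\begin{cor}\label{cor:weak}
If $\Lambda(\theta)=\Lambda_0(\theta)$, then the universal weak law holds. If $H$ is connected and not foldable, the converse is also true.
\end{cor}

\subsection{Examples}\label{sec:ex}

\subsubsection{Base measures on a half line}

\begin{prop}\label{prop:half}
Let $\mu$ be supported on $[0,\infty)$. Then $\Lambda(\theta)=\Lambda_0(\theta)$ for all $\theta\in\R$ if and only if $\lambda\mapsto\lambda\alpha'(\lambda)$ is non-decreasing on $(-\infty,0]$.
\end{prop}

The uniform law on $[0,1]$ qualifies, since for it $\lambda\alpha'(\lambda)=(\int_0^1e^{-\lambda x}dx)^{-1}-1$. Reflecting $\mu$ amounts to replacing $\theta$ by $(-1)^v\theta$. So the uniform law on $[-1,0]$, which is not stochastically non-negative, is replica-symmetric for every $H$, every $\theta\in\R$ and every positive regular $W$.

\subsubsection{Symmetric base measures in an external field}

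Let $\nu$ be symmetric, with log-moment generating function $\alpha_\nu$, and assume that $\alpha_\nu''$ is non-increasing on $[0,\infty)$. This is the class considered in \cite[Lemma 1.8]{BDM}. It contains the uniform law on $\{-1,1\}$.

\begin{thm}\label{thm:field}
Let $d\mu(x)\propto e^{Bx}d\nu(x)$ with $B\ne0$. Then \eqref{eq:onedim} holds for all $\theta$, and there is $\theta_*\in(0,\infty)$ such that
\[
\Lambda(\theta)=\Lambda_0(\theta)\quad\Longleftrightarrow\quad \theta B^v\ge0\ \text{ or }\ |\theta|\le\theta_* .
\]
\end{thm}

The case $H=K_3$, $B<0<\theta$ with Ising spins is that of \cite[Example 1.1]{BDM}, where symmetry breaking is observed numerically at one parameter value. Theorems~\ref{thm:main} and~\ref{thm:field} show that some positive regular kernel breaks the symmetry precisely when $\theta>\theta_*$.

\subsection{Connections to previous literature}

Two recent papers continue the work of \cite{BDM,BDMldp}. Malekian, Bhattacharya, Deb and Mukherjee \cite{MBDM} treat general tensors over a finite alphabet, and give necessary conditions and separate sufficient conditions for constant optimizers. Mukherjee, Sen and Wu \cite{MSW} prove that local fields are asymptotically constant for regular, well-connected mean-field cubic tensors, again assuming positive coupling and stochastic non-negativity.

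The closest exact result is due to Mukherjee and Bhattacharya \cite{MB}, following Lubetzky and Zhao \cite{LZ}. They found the region in which the constrained upper tail problem for Bernoulli variables is replica-symmetric for all regular mean-field hypergraphs. The variables there are non-negative and the hypergraph is not required to come from a matrix, so neither signs nor the structure of $H$ play a role. Convexity on a logarithmic scale, which underlies Proposition~\ref{prop:half}, was used for lower tails by Zhao \cite{Zhao}.

Our classification borrows from the theory of graph norms \cite{Hatami}. Cut involutions and the associated Cauchy--Schwarz inequality are from Conlon and Lee \cite{CL}. Sidorenko \cite{Sid} obtained automorphisms by differentiating a H\"older inequality at a case of equality, and Lee and Sch\"ulke \cite{LS} used second derivatives to rule out such inequalities. We also use the passage to type classes of Chan and Yeung \cite{CY}, the gluing of distributions along a tree as in Kopparty and Rossman \cite{KR}, and the fact that maximizing a hypergraph Lagrangian equalizes degrees \cite{FR}.

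\subsection{Proof overview and future scope}

For regular $W$, the objective in \eqref{eq:var} is an average of $\Phi$, and this gives Theorem~\ref{thm:main}(i). To approach $\Lambda(\theta)$ we need a regular kernel and a partition of $[0,1]$ into $v$ parts such that nearly every copy of $H$ meets all parts. For $H=K_v$ a complete multipartite kernel does this. For general $H$, the obstacle is that each non-injective endomorphism of $H$ produces copies that miss a part.

If such copies cannot be suppressed, a separation argument yields a H\"older-type inequality. We show that this inequality forces $H$ to be foldable. Its first variation either exhibits $H$ as a tree of copies or lets us discard the regularity constraint. Its second variation lets us refine the inequality until a cut involution appears. Conversely, for foldable $H$ the unwanted copies are always present in comparable number, and we design a base measure that penalizes them.

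We do not determine the replica-symmetric region of a foldable graph, which can be larger than $\{\Lambda=\Lambda_0\}$. Nor do we decide which individual kernels break the symmetry when $\Lambda(\theta)>\Lambda_0(\theta)$. Both problems remain open.

\subsection{Outline of the paper}

Section~\ref{sec:pf} derives the results of Section~\ref{sec:main} from two lemmas about $H$. Section~\ref{sec:pfex} treats the examples. The two lemmas are proved in Section~\ref{sec:lem}.

\section{Proof of Main Results}\label{sec:pf}

We start with three observations. First, by Definition~\ref{def:reg}, for regular $W$ the objective in \eqref{eq:var} equals
\begin{equation}\label{eq:avg}
\E\,\Phi\big(f(U_1),\dots,f(U_v)\big).
\end{equation}
The product of the $f(U_a)$ is integrable by AM--GM, since $\int|f|^v<\infty$. Hence $\Lambda_0(\theta)\le Z_W(\theta)\le\Lambda(\theta)$. If $\Lambda(\theta)=\Lambda_0(\theta)$, then $f$ is a maximizer if and only if $(f(U_1),\dots,f(U_v))\in\cM_\theta$ a.s.

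Second, when the other coordinates are fixed, the unique maximizer of $\Phi$ in the coordinate $t_a$ is
\begin{equation}\label{eq:fix}
t_a=\alpha'\Big(v\theta\prod_{b\ne a}t_b\Big).
\end{equation}
In particular every $\mathbf t\in\cM_\theta$ lies in $\cN^v$ and satisfies \eqref{eq:fix}.

Third, whenever the terms are finite,
\begin{equation}\label{eq:swap}
\Phi(s,s,t_3,\dots,t_v)+\Phi(t,t,t_3,\dots,t_v)-2\Phi(s,t,t_3,\dots,t_v)=\theta(s-t)^2\,t_3\cdots t_v .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

An \emph{arc} is an ordered pair $(a,b)$ with $ab\in E(H)$. An \emph{endomorphism} is a map $[v]\to[v]$ that sends edges to edges. Injective endomorphisms are automorphisms.

\begin{defn}[Models]
A \emph{model} $K$ consists of a finite set $\Omega$, a function $K_a:\Omega\to[0,\infty)$ for each vertex, and a function $K_{ab}:\Omega^2\to[0,\infty)$ for each arc, with $K_{ba}(y,x)=K_{ab}(x,y)$. It is \emph{positive} if these functions have no zeros. It is a \emph{Cayley model} if $\Omega$ is a group, $K_a\equiv1/|\Omega|$, and $K_{ab}(x,y)$ depends only on $x^{-1}y$. Set
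\begin{equation}\label{eq:T}
T(K):=\sum_{\mathbf x\in\Omega^v}\ \prod_{a=1}^vK_a(x_a)\prod_{ab\in E(H)}K_{ab}(x_a,x_b).
\end{equation}
For an endomorphism $\varphi$, define the model $K^\varphi$ by $K^\varphi_a:=K_{\varphi(a)}$ and $K^\varphi_{ab}:=K_{\varphi(a)\varphi(b)}$.
\end{defn}

We have $(K^\varphi)^\psi=K^{\varphi\circ\psi}$, and $T(K^\sigma)=T(K)$ for automorphisms $\sigma$. Each $T(K^\varphi)$ is multiplicative under tensor products of models, and a tensor product of Cayley models is a Cayley model.

\begin{lmm}\label{lem:A}
If $H$ is connected and not foldable, then there is a positive Cayley model $K$ such that $T(K^\varphi)<T(K)$ for every non-injective endomorphism $\varphi$.
\end{lmm}

\begin{lmm}\label{lem:B}
If $H$ is connected and foldable, then there is $C_H<\infty$ with the following property. Let $W$ be positive and regular, and let $S_1,\dots,S_v\subseteq[0,1]$ be disjoint measurable sets. Let $\mathsf R$ be the event that every $S_i$ contains some $U_a$, and $\mathsf O$ the event that no $S_i$ contains any $U_a$. Then
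\[
\P(\mathsf R)\le C_H\,\P\big((\mathsf R\cup\mathsf O)^c\big).
\]
\end{lmm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i)} By \eqref{eq:avg}, the constant maximizers are exactly the elements of $\cA_\theta$. Let $f$ be any maximizer and $D$ its essential range. Since $W$ is positive and $\cM_\theta$ is closed, $D^v\subseteq\cM_\theta$. If $\theta=0$, this forces $D=\{m\}$. Suppose that $\theta\ne0$ and that $s\ne t$ lie in $D$, say with $t\ne0$. Taking $t_3=\dots=t_v=t$ in \eqref{eq:swap} makes the left side zero and the right side non-zero. So $f$ is constant.

\medskip
\emph{(ii)} Take $K$ from Lemma~\ref{lem:A}, on a group $\Gamma$, and scale its arc functions so that $T(K)=1$. On $[v]\times\Gamma^N$ define the positive symmetric kernel
\[
W_N\big((a,x),(b,y)\big):=\begin{cases}K_{ab}^{\otimes N}(x,y)&\text{if }ab\in E(H),\\ \vep_N&\text{otherwise.}\end{cases}
\]
For a probability vector $z=(z_1,\dots,z_v)$, give the point $(a,x)$ mass $z_a/|\Gamma|^N$. The integral of $\prod_{ab\in E(H)}W_N(u_a,u_b)$ is then a polynomial
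\[
P_N(z)=\sum_{\phi:[v]\to[v]}c_{N,\phi}\prod_{a=1}^vz_{\phi(a)} .
\]
If $\phi$ is an endomorphism, then $c_{N,\phi}=T(K^\phi)^N$. Every other coefficient contains a factor $\vep_N$, and we choose $\vep_N>0$ so small that these coefficients tend to $0$. Thus $c_{N,\phi}=1$ for automorphisms, and $c_{N,\phi}\to0$ for all other $\phi$.

Let $z^N$ maximize $P_N$ on the simplex. Since $P_N$ converges uniformly to $|\mathrm{Aut}(H)|\,z_1\cdots z_v$, we have $z^N\to(1/v,\dots,1/v)$. So for large $N$ the point $z^N$ is interior, and $\partial_aP_N(z^N)$ does not depend on $a$.

Take $z=z^N$, represent the points of $[v]\times\Gamma^N$ by intervals of the corresponding lengths, and divide $W_N$ by $P_N(z)^{1/|E(H)|}$. The expected number of $U_b$ in the part $\{a\}\times\Gamma^N$ is $z_a\partial_aP_N(z)/P_N(z)$, which equals $vz_a$ by Euler's identity. Within each part the marginal densities are constant, by invariance under left multiplication by $\Gamma^N$. So $W_N$ is a positive regular step function.

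Fix $\mathbf t\in\cM_\theta$ and let $f=t_a$ on the $a$-th part. With probability tending to one, $(f(U_1),\dots,f(U_v))$ is a permutation of $\mathbf t$. Also $\Phi$ is finite on $\{t_1,\dots,t_v\}^v$. Hence \eqref{eq:avg} gives $Z_{W_N}(\theta)\to\Lambda(\theta)$. Constants achieve at most $\Lambda_0(\theta)$, so the remaining assertions follow from this and (i).

\medskip
\emph{(iii)} Let $s_0:=1$, let $s_1,\dots,s_{v-1}$ be distinct primes, and let $s_v:=(s_1\cdots s_{v-1})^{-1}$. A product of $v$ of these numbers, with repetition allowed, equals $1$ only if all factors are $s_0$ or the factors are $s_1,\dots,s_v$. Let $J:=[\min_is_i,\max_is_i]$. For $\eta\ge0$, let $\ell_\eta:J\to\R$ be the piecewise linear interpolation of the values $\ell_\eta(1)=\eta$ and $\ell_\eta(s_i)=-v\log s_i$ for $i\ge1$. Put
\[
\Psi_\eta(\mathbf t):=-t_1\cdots t_v-\frac1v\sum_{a=1}^v\ell_\eta(t_a),\qquad\mathbf t\in J^v .
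\]
We have $\ell_0(t)\ge-v\log t$, with equality only at the $s_i$. Also $\log y-y\le-1$, with equality only at $y=1$. So $\Psi_\eta\le\Psi_0\le-1$, and $\Psi_0=-1$ exactly at $(1,\dots,1)$ and at the permutations of $(s_1,\dots,s_v)$.

The slopes of $\ell_0$ are strictly increasing, and $\ell_0'(1-)<-v<\ell_0'(1+)$. Choose disjoint closed intervals $J_i$ centred at $s_i$, with $J_0$ so short that
\begin{equation}\label{eq:slopes}
\ell_\eta'(1-)<-vt^{v-1}<\ell_\eta'(1+)\qquad\text{for all }t\in J_0
\end{equation}
holds for $\eta=0$. Call $\mathbf t\in J^v$ \emph{rainbow} if it has a coordinate in each of $J_1,\dots,J_v$, and \emph{bad} if it is neither rainbow nor in $J_0^v$. By compactness there is $\delta>0$ such that $\Psi_0\le-1-\delta$ at all bad points.

Fix $\eta>0$ so small that $\ell_\eta$ is convex, \eqref{eq:slopes} holds, and $2\eta(C_H+1)<\delta$. By \eqref{eq:slopes}, moving a coordinate towards $1$ increases $\Psi_\eta$ on $J_0^v$. So the maximum of $\Psi_\eta$ on $J_0^v$ is $-1-\eta$.

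For large $N$, take $\theta:=-N$ and $\mu:=C_N^{-1}\sum_{i=0}^ve^{-N\ell_\eta(s_i)}\delta_{s_i}$, where $C_N$ normalizes. Comparing the sum that defines $\alpha$ with its largest term gives
\[
N\ell_\eta-\log(v+1)\le I-\log C_N\le N\ell_\eta\quad\text{on }J .
\]
So $\widetilde\Phi:=(\Phi+\log C_N)/N$ satisfies $\Psi_\eta\le\widetilde\Phi<\Psi_\eta+\eta$ for large $N$. Let $M:=\max_{J_0^v}\widetilde\Phi$. Then $-1-\eta\le M<-1$, and therefore
\begin{equation}\label{eq:three}
M<\max_{J^v}\widetilde\Phi\le M+2\eta,\qquad \widetilde\Phi\le M+2\eta-\delta\ \text{ at bad points}.
\end{equation}

By \eqref{eq:slopes}, the tilt of $\mu$ with parameter $-vNt^{v-1}$ gives mass $1-O(e^{-cN})$ to the atom $1$, for some $c>0$ and uniformly in $t\in J_0$. At these parameters $\alpha'\to1$ and $N\alpha''\to0$ uniformly. So for large $N$ the right sides of \eqref{eq:fix} define a contraction of $J_0^v$. It commutes with permutations, so its unique fixed point has the form $(t_*,\dots,t_*)$. Every maximizer of $\widetilde\Phi$ on $J_0^v$ is a fixed point, because the best value \eqref{eq:fix} of each coordinate lies in $J_0$. Thus $M$ is attained in $J_0^v$ only at $(t_*,\dots,t_*)$.

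Now let $W$ be positive and regular, let $f:[0,1]\to J$, and put $\mathbf Y:=(f(U_1),\dots,f(U_v))$. Lemma~\ref{lem:B} with $S_i=f^{-1}(J_i)$ gives $\P(\mathbf Y\text{ rainbow})\le C_H\P(\mathbf Y\text{ bad})$. By \eqref{eq:three},
\[
\E\,\widetilde\Phi(\mathbf Y)-M\le\E\big[(\widetilde\Phi(\mathbf Y)-M)\one\{\mathbf Y\in J_0^v\}\big]+\big(2\eta(C_H+1)-\delta\big)\P(\mathbf Y\text{ bad})\le0 .
\]
Equality forces $\mathbf Y$ to be a.s.\ neither bad nor rainbow, and then $\mathbf Y=(t_*,\dots,t_*)$ a.s. So $f\equiv t_*$ is the unique maximizer. In particular $\Lambda_0(\theta)=NM-\log C_N$, which is less than $\Lambda(\theta)$ by \eqref{eq:three}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:onedim} and~\ref{thm:zeros} and Corollary~\ref{cor:weak}}

\begin{proof}[Proof of Theorem~\ref{thm:onedim}]
By Legendre duality, the right side of \eqref{eq:onedim} is $\max_{s,t}\Phi(t,s,\dots,s)$. So we need a point of $\cM_\theta$ with at least $v-1$ equal coordinates. We may assume $\theta\ne0$. Let $\mathbf t\in\cM_\theta$ and $c:=v\theta t_1\cdots t_v$. By \eqref{eq:fix}, $t_aI'(t_a)=c$ for every $a$.

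If $c=0$, then one coordinate vanishes, and by \eqref{eq:fix} all the others equal $m$.

If $c>0$, then two coordinates of the same sign are equal, since otherwise the right side of \eqref{eq:swap} for this pair would be positive. So $j$ coordinates equal some $-s<0$ and $v-j$ equal some $t>0$. Suppose that $2\le j\le v-2$. Replacing $j$ by $j+2$ and by $j-2$ gives two points whose values of $\Phi$ add up to
\[
2\Phi(\mathbf t)+\frac cv\Big(\frac st-\frac ts\Big)^2 .
\]
Both are therefore maximizers. Repeating this, we reach $j\le1$.

If $c<0$, then each $t_a$ lies strictly between $0$ and $m$. So $\theta m^v<0$, and the second hypothesis applies. The strictly convex function $g(t):=tI'(t)$ takes the value $c$ at most twice. Suppose that two values $s,t$ occur among the coordinates, with $|s|<|t|$. Then $sg'(s)<0$, which says that $u\mapsto I(se^u)$ has negative second derivative at $0$. If two coordinates were equal to $s$, replacing them by $se^u$ and $se^{-u}$ would increase $\Phi$ for small $u\ne0$. So $s$ occurs only once.
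\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
By Remark~\ref{rem:amgm}, $\Lambda(\theta)=\Lambda_0(\theta)$. Under (a), let $f$ take two different values from $\cA_\theta$ on $S$ and on its complement. Under (b), let $f=-t$ on $S$ and $f=t$ elsewhere. In both cases \eqref{eq:avg} equals $\Lambda_0(\theta)$.

Conversely, let $f$ be a non-constant maximizer. Both inequalities in \eqref{eq:amgm} are then a.s.\ equalities at $(f(U_1),\dots,f(U_v))$. So almost surely the $|f(U_a)|$ coincide, $\prod_af(U_a)\ge0$, and each $f(U_a)$ maximizes $\theta|t|^v-I(t)$. For any such maximizer $t$, one of $t$ and $|t|$ belongs to $\cA_\theta$.

If $|f|$ is not constant, then (a) holds with $S=\{|f|>c\}$ for a suitable $c$. If $|f|\equiv t$, then $t>0$ and both $t$ and $-t$ maximize $\theta|\cdot|^v-I$. In this case (b) holds with $S=\{f<0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
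Let $\mathcal F$ be the set of maximizers in \eqref{eq:var}, and let $b_i:=\E[X_i\mid X_j,\,j\ne i]$. By \cite[Corollary 1.6 and Lemma 2.10(i)]{BDM}, if \eqref{eq:conv} holds with $\frac1p+\frac1q<1$, then for every bounded array,
\begin{equation}\label{eq:cited}
\inf_{f\in\mathcal F}\int_0^1|b_{\lceil nu\rceil}-f(u)|\,du\overset{P}{\longrightarrow}0,\qquad
\frac1n\sum_{i=1}^nc_{n,i}(X_i-b_i)\overset{P}{\longrightarrow}0 .
\end{equation}
If $\Lambda(\theta)=\Lambda_0(\theta)$, then $\mathcal F$ is a bounded set of constants, and the weak law follows.

Otherwise, take the step function $W$ from Theorem~\ref{thm:main}(ii), with intervals $J_1,\dots,J_r$. Put $Q_n(i,j):=W(i/n,j/n)$ for $i\ne j$, so that \eqref{eq:conv} holds for every $q$. Averaging $f$ over each $J_l$ preserves the first term in \eqref{eq:var}. By strict convexity of $I$, every maximizer is therefore constant on each $J_l$. Thus $\mathcal F$ is a compact subset of $\R^r$ that misses the diagonal.

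If the weak law held for the $r$ arrays $c_{n,i}=\one\{i/n\in J_l\}/|J_l|-1$, then \eqref{eq:cited} would give $\inf_{f\in\mathcal F}\|f-\int f\|_\infty=0$. This is a contradiction.
\end{proof}

\section{Proof of Results from Section~\ref{sec:ex}}\label{sec:pfex}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Here $\cN\subseteq(0,\infty)$. The function $J(u):=I(e^u)$ has derivative $\lambda\alpha'(\lambda)$ at $u=\log\alpha'(\lambda)$, and $\lambda\alpha'(\lambda)$ is always increasing for $\lambda\ge0$. So the stated condition says that $J$ is convex on $\log\cN$. If it holds, replacing all coordinates of a point of $\cM_\theta$ by their geometric mean does not decrease $\Phi$.

Conversely, fix $\lambda<0$, and put $t:=\alpha'(\lambda)$ and $\theta:=\lambda/(vt^{v-1})<0$. The function $s\mapsto\theta s^v-I(s)$ is concave and is stationary at $t$, so $t\in\cA_\theta$. If $\Lambda(\theta)=\Lambda_0(\theta)$, then $\Phi(te^u,te^{-u},t,\dots,t)$ is maximal at $u=0$. This gives $J''(\log t)\ge0$.
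\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Reflecting $\mu$ and replacing $\theta$ by $(-1)^v\theta$, we may assume that $B>0$. Then $\cN$ is symmetric, $m>0$, and $I(t)+Bt$ is even. By the assumption on $\nu$, the function $I''(t)$ is non-decreasing in $|t|$. Hence $(tI')'=I'+tI''$ is strictly increasing on $(0,m)$, and Theorem~\ref{thm:onedim} applies. Remark~\ref{rem:amgm} settles the case $\theta\ge0$.

For $\theta<0$, the equation $I'(t)=v\theta t^{v-1}$ has a unique non-negative solution $t_\theta$. It lies in $(0,m)$ and increases with $\theta$. A diagonal point of $\cM_\theta$ solves this equation by \eqref{eq:fix}. It is also non-negative, since changing the signs of two negative coordinates increases $\Phi$. So $\Lambda(\theta)=\Lambda_0(\theta)$ if and only if $(t_\theta,\dots,t_\theta)\in\cM_\theta$.

Write $t=t_\theta$. By Taylor's formula, the inequality $\Phi(t,\dots,t)\ge\Phi(tr_1,\dots,tr_v)$ is equivalent to
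\[
\frac{t}{|I'(t)|}\sum_{a=1}^v\int_1^{r_a}(r_a-u)I''(tu)\,du\ \ge\ 1-\prod_{a=1}^vr_a+\sum_{a=1}^v(r_a-1),
\]
and we require it for all $\mathbf r\in(\cN/t)^v$. As $t$ increases in $(0,m)$, the left side does not decrease and the range of $\mathbf r$ does not grow. So if equality $\Lambda=\Lambda_0$ holds at some $\theta<0$, it holds on $[\theta,0]$. The set where it holds is closed, because $\Lambda$ and $\Lambda_0$ are finite convex functions. It is therefore the set of real $\theta\ge-\theta_*$, for some $\theta_*\in[0,\infty]$.

For a fixed positive $s\in\cN$, we have $\Phi(-s,s,\dots,s)\to\infty$ as $\theta\to-\infty$, while $\Phi(t_\theta,\dots,t_\theta)\le0$. Thus $\theta_*<\infty$. As $\theta\to0$, the sets $\cM_\theta$ stay bounded, so by \eqref{eq:fix} they shrink to $(m,\dots,m)$. On a fixed small cube around that point, $\Phi$ is strictly concave for small $|\theta|$. Then $\cM_\theta$ is a single point, which is diagonal by symmetry. Thus $\theta_*>0$.
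\end{proof}

\section{Proof of Main Lemmas}\label{sec:lem}

Throughout this section $H$ is connected.

\subsection{Proof of Lemma~\ref{lem:A}}

Call a random endomorphism $\varphi$ \emph{dominating} if
\begin{equation}\label{eq:dom}
T(K)\le\E\,T(K^\varphi)
\end{equation}
for every model $K$. By Jensen's inequality and continuity, this follows if
\begin{equation}\label{eq:log}
\log T(K)\le\E\log T(K^\varphi)
\end{equation}
holds for every positive model. In the same way, \eqref{eq:log} for positive Cayley models gives \eqref{eq:dom} for all Cayley models.

A random endomorphism defines a Markov chain $a\mapsto\varphi(a)$ on the vertices, and another on the arcs. We call their communicating classes the \emph{vertex classes} and \emph{arc classes} of $\varphi$. A finite doubly stochastic chain has only closed classes, and its stationary measures are constant on each class.

\begin{lmm}\label{lem:sep}
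Let $\mathcal S\subseteq\R^d$ be non-empty and closed under addition, and suppose that each of its elements has a non-negative coordinate. Then some probability vector has non-negative inner product with every element of $\mathcal S$.
\end{lmm}

\begin{proof}
A rational convex combination of elements of $\mathcal S$ is a positive multiple of an element of $\mathcal S$. So the convex hull of $\mathcal S$ misses the open negative orthant. A hyperplane separating the two gives the vector.
\end{proof}

For an arc $e=(a,b)$ and $A\subseteq\Omega^2$, let $T_e(K,A)$ be the sum \eqref{eq:T} restricted to $(x_a,x_b)\in A$.

\begin{lmm}[First variation]\label{lem:first}
Suppose that \eqref{eq:dom} holds for all Cayley models.

(i) The arc chain is doubly stochastic. If $\varphi$ is dominating, so is the vertex chain.

(ii) Let $K$ be a model with $K^\varphi=K$ a.s. Suppose that $\varphi$ is dominating, or that $K$ is a Cayley model and $A=\{(x,y):x^{-1}y=g\}$ for some $g$. Then $e\mapsto T_e(K,A)$ is constant on arc classes.
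\end{lmm}

\begin{proof}
In the setting of (ii), multiply $K_e$ by $1+\vep\one_A$, and change the function of the reversed arc accordingly. Inequality \eqref{eq:dom} holds for $|\vep|<1$, with equality at $\vep=0$. So the derivatives at $0$ agree:
\[
T_e(K,A)=\sum_{e'}\P(\varphi(e')=e)\,T_{e'}(K,A).
\]
For the one-point model with all weights $1$, this says that the arc chain is doubly stochastic. Perturbing a vertex weight of that model gives the rest of (i). In general, the display says that $T_e(K,A)$ is a stationary measure, which proves (ii).
\end{proof}

The next proposition shows that trees of copies are the only obstacle to passing from Cayley models to all models. A \emph{block} is a maximal $2$-connected subgraph or a bridge.

\begin{prop}\label{prop:tree}
Suppose that a random endomorphism $\varphi$ satisfies \eqref{eq:log} for all positive Cayley models. Then $H$ is a tree of copies or $\varphi$ is dominating.
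\end{prop}

\begin{proof}
Colour each vertex and each arc by its class. Reversal of arcs maps classes to classes, and arcs of one colour have tails of one colour.

\medskip
\emph{Step 1: if two arcs $e',e$ have the same colour, then a colour-preserving isomorphism from the block of $e'$ to the block of $e$ sends $e'$ to $e$.}

Since free groups are residually finite, there is a finite group $\Gamma$ with elements $g_1,\dots,g_v$ that satisfy no non-trivial relation of length at most $2v$. For an arc $f=(a,b)$ put $g_f:=g_a^{-1}g_b$. These elements are distinct. Give each edge a variable weight $w_f>0$, shared by its two arcs, and consider the Cayley model
\[
K_{ab}(x,y):=\sum_{f\text{ of the colour of }(a,b)}w_f\,\one\{x^{-1}y=g_f\}.
\]
Arc classes are closed by Lemma~\ref{lem:first}(i), so $K^\varphi=K$ a.s.

Let $A:=\{(x,y):x^{-1}y=g_e\}$. The term $\mathbf x=(g_1,\dots,g_v)$ shows that the product of all edge weights has a positive coefficient in the polynomial $T_e(K,A)$. By Lemma~\ref{lem:first}(ii), the same is true of $T_{e'}(K,A)$. So there are $\mathbf x\in\Gamma^v$ and a colour-preserving permutation $\sigma$ of the arcs, commuting with reversal, such that $\sigma(e')=e$ and $x_a^{-1}x_b=g_{\sigma(a,b)}$ for all arcs $(a,b)$.

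Let $f_1,\dots,f_l$ be the consecutive arcs of a cycle. The word $g_{\sigma(f_1)}\cdots g_{\sigma(f_l)}$ is trivial in $\Gamma$, and hence in the free group. Counting exponents shows that the image of the cycle has all degrees even. So $\sigma$ maps the binary cycle space of $H$ into itself, and thus onto itself. It therefore permutes the cycles, which are the minimal non-empty members of that space. Two distinct edges share a block exactly when they share a cycle, so $\sigma$ permutes the blocks.

Let $b$ be the head of $\sigma(f_1)$. As the image of our cycle is a cycle, each of $g_b$ and $g_b^{-1}$ occurs exactly once in the word. The second occurs at the tail of some $\sigma(f_j)$ with $j\ge2$. Since these two letters must cancel, the subword $g_{\sigma(f_2)}\cdots g_{\sigma(f_{j-1})}$ between them is trivial. But a non-empty proper subset of the edges of a cycle has a vertex of odd degree. Hence $j=2$, and $\sigma$ maps consecutive arcs of a cycle to consecutive arcs.

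Any two edges of a block with a common vertex are consecutive on some cycle. So on each block $\sigma$ is induced by a map of vertices onto the image block. The two blocks have equally many edges and cycle spaces of equal dimension, and hence equally many vertices. The map is therefore an isomorphism.

\medskip
\emph{Step 2: $H$ is a tree of copies, or the vertex chain is doubly stochastic.}

Let $d_\tau(a)$ be the number of arcs of colour $\tau$ with tail $a$. By Lemma~\ref{lem:first}(i), each $d_\tau$ is stationary for the vertex chain. So is the degree $d=\sum_\tau d_\tau$. As $d>0$, all vertex classes are closed. A stationary measure on a class is unique up to scaling, so $d_\tau(a)/d(a)$ depends only on $\tau$ and the colour of $a$.

The \emph{type} of a block $B$ at a vertex $a\in B$ is the class of $(B,a)$ under colour-preserving isomorphisms. Let $N_\iota(a)$ be the number of blocks of type $\iota$ at $a$. Let $\tau$ be the colour of an arc leaving the marked vertex in type $\iota$. By Step 1, every block in which an arc of colour $\tau$ leaves $a$ has type $\iota$ at $a$. So $N_\iota$ is a constant multiple of $d_\tau$.

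It follows that the integer vectors $N(a)=(N_\iota(a))_\iota$ are proportional for vertices of one colour. Write $N(a)=r(a)N^0(a)$, where $r(a)$ is the greatest common divisor of the entries. Then $N^0(a)$ depends only on the colour of $a$. If $r\equiv1$, the stationary measure $d$ is constant on each class, and the vertex chain is doubly stochastic.

Otherwise, split every vertex $a$ into $r(a)$ vertices, and give each of them $N^0_\iota(a)$ of the blocks of type $\iota$ at $a$. The incidence graph between the vertices and the blocks of $H$ is a tree. So the splitting produces $k=1+\sum_a(r(a)-1)\ge2$ components, none of which contains two copies of one vertex. Viewed as subgraphs $F_1,\dots,F_k$ of $H$, they can be ordered so that each $F_j$ with $j\ge2$ meets the earlier ones in a single vertex $c_j$.

After the splitting, the colour of a vertex determines how many blocks of each type it lies in. Starting from two vertices of equal colour, we can thus match the blocks at them type by type. We can then match the remaining blocks at each newly matched pair of vertices, and so on. By the tree structure no conflict arises, and we obtain an isomorphism between the two components. In particular, each $F_j$ with $j\ge2$ is isomorphic to an earlier $F_i\ni c_j$ by a map that fixes $c_j$. Composing these maps gives the homomorphism $H\to F_1$ in Definition~\ref{def:fold}(b).

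\medskip
\emph{Step 3: if the vertex chain is doubly stochastic, then $\varphi$ is dominating.}

Let $K$ be a positive model on $\Omega$. The symmetric group $\mathfrak S_N$ has at most $(N+1)^{|\Omega|}$ orbits on $\Omega^N$. So there are orbits $\Omega_1,\dots,\Omega_v$ such that the terms with $x_a\in\Omega_a$ for all $a$ contribute at least $(N+1)^{-v|\Omega|}T(K)^N$ to $T(K^{\otimes N})$.

Fix $z_a\in\Omega_a$, and define a positive Cayley model on $\mathfrak S_N$ by $\widehat K_{ab}(g,h):=K^{\otimes N}_{ab}(gz_a,hz_b)$. Put $\kappa_a:=|\Omega_a|K_a^{\otimes N}(z_a)$. For any endomorphism $\psi$, the number $T(\widehat K^\psi)\prod_a\kappa_{\psi(a)}$ is the part of $T((K^{\otimes N})^\psi)=T(K^\psi)^N$ that comes from $x_a\in\Omega_{\psi(a)}$. Double stochasticity gives $\E\sum_a\log\kappa_{\varphi(a)}=\sum_a\log\kappa_a$. So \eqref{eq:log} for $\widehat K$ yields
\[
N\log T(K)-v|\Omega|\log(N+1)\le N\,\E\log T(K^\varphi).
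\]
Dividing by $N$ and letting $N\to\infty$ gives \eqref{eq:log} for $K$.
\end{proof}

\begin{lmm}[Second variation]\label{lem:second}
Fix any colouring of the vertices of $H$. Let $\varphi$ be a colour-preserving dominating random endomorphism, and let $r\ne s$ be vertices with $\P(\varphi(r)=\varphi(s))>0$. Then there is a colour-preserving dominating random endomorphism $\xi$ with
\[
\big(|\xi^{-1}(r)|,|\xi^{-1}(s)|\big)\in\{(2,0),(0,2)\}\quad\text{a.s.}
\]
\end{lmm}

\begin{proof}
Let $\cE$ and $\cG$ be the sets of colour-preserving endomorphisms and automorphisms. For a vertex $c$, put $\cE_c:=\{\psi\in\cE:|\psi^{-1}(c)|\ge2\}$ and $\Sigma_c(K):=\sum_{\psi\in\cE_c}T(K^\psi)$. We first show that
\begin{equation}\label{eq:cs}
T(K)^2\le C\,\Sigma_r(K)\,\Sigma_s(K)
\end{equation}
for all models $K$, with $C$ independent of $K$.

Given $K$ and $w\in[1,2]^v$, define a model on $[v]\times\Omega$ by
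\begin{align*}
\widetilde K_a(c,x)&:=\one\{c\text{ has the colour of }a\}\,w_cK_c(x),\\
\widetilde K_{ab}\big((c,x),(d,y)\big)&:=\one\{cd\in E(H)\}\,K_{cd}(x,y).
\end{align*}
Fix vertices $a_0,b_0$. Multiply $\widetilde K_{a_0}(r,\cdot)$ by $1+\vep$ and $\widetilde K_{b_0}(s,\cdot)$ by $1+\vep'$. For the resulting model and any $\phi\in\cE$,
\[
T(\widetilde K^\phi)=\sum_{\psi\in\cE}T(K^\psi)\,(1+\vep)^{|\phi^{-1}(a_0)\cap\psi^{-1}(r)|}(1+\vep')^{|\phi^{-1}(b_0)\cap\psi^{-1}(s)|}\prod_{a=1}^vw_{\psi(a)} .
\]
Thus $\E T(\widetilde K^\varphi)-T(\widetilde K)$ is a polynomial in $(\vep,\vep')$ that vanishes at the origin and is non-negative near it. Its quadratic part $A\vep^2+B\vep\vep'+A'\vep'^2$ is therefore positive semidefinite.

Only $\psi\in\cE_r$ contribute to $A$, so $0\le A\le v^22^v\Sigma_r(K)$. Likewise $0\le A'\le v^22^v\Sigma_s(K)$. Hence
\[
|B|\le v^22^{v+1}\sqrt{\Sigma_r(K)\Sigma_s(K)}\qquad\text{for all }w\in[1,2]^v .
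\]
Now $B$ is a polynomial in $w$ of degree at most $v$. Its coefficients therefore obey the same bound, up to a factor depending only on $v$. Only automorphisms contribute to the coefficient of $w_1\cdots w_v$, which equals
\[
T(K)\sum_{\sigma\in\cG}\Big[\P\big(\varphi(\sigma r)=a_0,\ \varphi(\sigma s)=b_0\big)-\one\{\sigma r=a_0,\ \sigma s=b_0\}\Big].
\]
Sum this over all $(a_0,b_0)$ in the $\cG$-orbit of $(r,s)$. Every $\sigma$ then contributes a non-positive amount, and the identity contributes at most $-T(K)\,\P(\varphi(r)=\varphi(s))$. This proves \eqref{eq:cs}.

Let $K$ be positive. Apply \eqref{eq:cs} to $K^{\otimes N}$ and let $N\to\infty$. We get
\[
2\log T(K)\le\max_{(\psi,\psi')\in\cE_r\times\cE_s}\big\{\log T(K^\psi)+\log T(K^{\psi'})\big\}.
\]
All these logarithms are additive under tensor products. So Lemma~\ref{lem:sep} gives a random pair $(\psi,\psi')\in\cE_r\times\cE_s$ for which the maximum can be replaced by an expectation, for all positive $K$ at once.

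Let $\xi$ be $\psi$ or $\psi'$ according to an independent fair coin. Then $\xi$ is dominating. By Lemma~\ref{lem:first}(i), $\E|\psi^{-1}(r)|+\E|\psi'^{-1}(r)|=2$. As $|\psi^{-1}(r)|\ge2$, we must have $|\psi^{-1}(r)|=2$ and $|\psi'^{-1}(r)|=0$ a.s. The same argument at $s$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:cut}
If a dominating random endomorphism is non-injective with positive probability, then $H$ has a cut involution.
\end{prop}

\begin{proof}
Among all such random endomorphisms, choose $\varphi$ with the largest number of vertex classes. Colour the vertices by these classes, which are closed by Lemma~\ref{lem:first}(i). Let $\cG$ be the group of colour-preserving automorphisms. Fix a non-injective $\varphi_0$ in the support of $\varphi$.

\medskip
\emph{Step 1: $\varphi_0$ maps every arc into its $\cG$-orbit.}

Take the model on $\Omega=[v]$ in which every $K_{ab}$ is the adjacency matrix of $H$, and $K_a(c)=w_c\one\{c\text{ has the colour of }a\}$ with variables $w_c>0$. Then $K^\varphi=K$ a.s. For an arc $e$, put $e':=\varphi_0(e)$. Lemma~\ref{lem:first} gives $T_e(K,\{e'\})=T_{e'}(K,\{e'\})$. The coefficient of $w_1\cdots w_v$ on the right is positive. On the left it counts the $\sigma\in\cG$ with $\sigma(e)=e'$.

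\medskip
\emph{Step 2: a colour class $O$ on which $\varphi_0$ is not injective has two elements.}

Let $\mathcal P$ be the set of pairs $\{r,s\}\subseteq O$ that some colour-preserving dominating random endomorphism identifies with positive probability. This set is non-empty. For each $P\in\mathcal P$, let $\xi_P$ be given by Lemma~\ref{lem:second}. Then $\xi_P^{-1}(P)$ is a pair in $O$ that $\xi_P$ identifies, so it lies in $\mathcal P$ a.s. We obtain a Markov chain $P_j=\xi_j^{-1}(P_{j-1})$ on $\mathcal P$, where $\xi_j$ is drawn from the law of $\xi_{P_{j-1}}$.

Start this chain at a recurrent state $P_0$. Let $\tau\ge1$ be the first return time, and put $\zeta:=\xi_1\circ\dots\circ\xi_\tau$. For each model $K$, the sequence $T(K^{\xi_1\circ\dots\circ\xi_j})$ is a submartingale by \eqref{eq:dom}. It is bounded, since there are finitely many endomorphisms. By optional stopping, $\zeta$ is dominating.

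The map $\zeta$ is non-injective, preserves colours, and satisfies $\zeta^{-1}(P_0)=P_\tau=P_0$. So it maps each of $P_0$ and $O\setminus P_0$ into itself. If $O\ne P_0$, then $\zeta$ has more vertex classes than $\varphi$, contrary to our choice.

\medskip
\emph{Step 3: construction of the involution.}

Let $\pi$ be an idempotent power of $\varphi_0$. It fixes pointwise every class on which $\varphi_0$ is injective. By Step 2, every other class has the form $\{r,r'\}$ with $\pi(r)=\pi(r')=r'$. Call such an $r$ \emph{moved}; at least one vertex is moved. By Step 1, $\pi$ maps every arc into its $\cG$-orbit. In particular, for every moved $r$, some element of $\cG$ exchanges $r$ and $r'$.

Call two moved vertices equivalent if their classes are exchanged by exactly the same elements of $\cG$. Let $R$ be one equivalence class and $L:=\pi(R)$. We claim that exchanging $r$ and $r'$ for all $r\in R$, and fixing all other vertices, is a cut involution. Choose $\sigma\in\cG$ that exchanges $r$ and $r'$ for all $r\in R$.

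Let $r,s\in R$, possibly equal. If $(r,s')$ were an arc, then some element of $\cG$ would map it to $\pi(r,s')=(r',s')$. That element would move $r$ and fix $s$, which is impossible. So no edge joins $R$ to $L$. Moreover, $\sigma$ shows that $rs$ is an edge if and only if $r's'$ is.

It remains to show that $r\in R$ and $r'$ have the same neighbours in each colour class $O$ disjoint from $L\cup R$. Suppose first that $\pi$ fixes $O$ pointwise. Then every neighbour of $r$ in $O$ is a neighbour of $r'$, and $\sigma$ shows that the two neighbourhoods have equal size.

Otherwise $O=\{s,s'\}$ with $s$ moved and not equivalent to $r$. The image of $\cG$ in the group $\mathbb Z_2\times\mathbb Z_2$ of exchanges of $\{r,r'\}$ and $\{s,s'\}$ projects onto both factors and is not the diagonal. So it is the whole group. Hence some automorphism exchanges $r$ and $r'$ while fixing $s$ and $s'$, which proves the claim.
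\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Suppose that no such model exists. Then $H$ has non-injective endomorphisms. For every positive Cayley model $K$, the vector $(\log T(K^\psi)-\log T(K))_\psi$ indexed by them has a non-negative coordinate. These vectors add under tensor products. So Lemma~\ref{lem:sep} gives a non-injective random endomorphism that satisfies \eqref{eq:log} for all positive Cayley models. By Propositions~\ref{prop:tree} and~\ref{prop:cut}, $H$ is foldable.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:B}}

Put $\delta:=\P(\mathsf R)$ and $\beta:=\P((\mathsf R\cup\mathsf O)^c)$. We may assume that $\beta<\delta$. For $\phi:[v]\to[v]$, let
\[
\pi_\phi:=\P\big(U_a\in S_{\phi(a)}\text{ for all }a\big).
\]
If $\phi$ is not injective, then $\pi_\phi\le\beta$. After relabelling the sets, $\pi:=\pi_{\mathrm{id}}\ge\delta/v!$.

\medskip
\emph{Case 1: $H$ has a cut involution $\sigma$.} Let $\phi_L$ agree with $\sigma$ on $R$ and with the identity elsewhere, and define $\phi_R$ symmetrically. Given the coordinates outside $L\cup R$, the vectors $(U_a)_{a\in L}$ and $(U_{\sigma(a)})_{a\in L}$ are independent and identically distributed. So the Cauchy--Schwarz inequality gives $\pi^2\le\pi_{\phi_L}\pi_{\phi_R}\le\beta^2$. Hence $\delta\le v!\,\beta$.

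\medskip
\emph{Case 2: $H$ is a tree of copies $F_1,\dots,F_k$.} By regularity,
\[
|S_a|=\frac1v\sum_{b=1}^v\P(U_b\in S_a)\le\P(\mathsf O^c)\le2\delta,
\]
and each $U_a$ has density at most $v$. Let $w_j:=\prod_{ab\in E(F_j)}W(u_a,u_b)$. Then $\rho:=\pi^{-1}\prod_jw_j$ is a positive probability density on $S_1\times\dots\times S_v$, and its one-vertex marginals satisfy $\rho_a\le v/\pi$.

Since the $F_j$ are glued at single vertices in a tree pattern, $\rho$ has the Markov factorization $\rho=\prod_j\rho_{F_j}/\prod_{j\ge2}\rho_{c_j}$ in terms of its marginals. Thus
\[
\prod_{j=1}^k\frac{w_j}{\rho_{F_j}}=\frac{\pi}{\prod_{j\ge2}\rho_{c_j}}\ge\Big(\frac\pi v\Big)^k .
\]
Take $k$-th roots, integrate against $\rho$, and use H\"older's inequality. This gives an index $j$ for which the integral of $w_j$ over $\prod_{a\in F_j}S_a$ is at least $\pi/v$. So on that set $w_j\ge(\pi/v)h$ for some positive probability density $h$.

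Let $\phi:H\to F_j$ be a homomorphism that is an isomorphism on each $F_i$. Use $\phi$ to regard $h$ as a function $h_i$ of $(u_a)_{a\in F_i}$, and let $g_i$ be the marginal of $h_i$ at $c_i$. Then $\prod_ih_i/\prod_{i\ge2}g_i$ is a probability density on $\prod_aS_{\phi(a)}$. By induction on $i$, its marginal on $F_i$ is $h_i$. Write $\E'$ for expectation under this density, so that $\E'[1/g_i]=|S_{\phi(c_i)}|\le2\delta$. By the AM--GM and Jensen inequalities,
\[
\beta\ge\pi_\phi\ge\Big(\frac\pi v\Big)^k\,\E'\prod_{i=2}^kg_i\ge\Big(\frac\pi v\Big)^k(2\delta)^{-(k-1)}\ge\frac{\delta}{(2v\cdot v!)^k}.
\]
This completes the proof.\qed

\end{document}
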